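# A short proof of the electromagnetic wormhole theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenleaf, Kurylev, Lassas and Uhlmann proved that finite energy solutions of Maxwell's equations in their wormhole device, with the soft-and-hard boundary condition, correspond exactly to solutions on the wormhole manifold. We derive both implications from one observation: the blow-down map pulls every smooth 1-form back to a form satisfying the boundary condition. The proof needs no removable singularity theorem, no capacity and no estimates for the singular Jacobian. It also shows that the finite energy assumption is redundant near the boundary.

## 1. Known results and what is new

The wormhole device of [1], announced in [2], is the exterior $N\subset\mathbb R^3$ of a solid torus. Its material parameters are pushed forward from a manifold $M$, which is $\mathbb R^3$ with a handle, by a map $F:M\setminus\gamma\to N$. This map blows up a closed curve $\gamma$ to the torus $\Sigma=\partial N$. The main result [1, Theorem 4.2] says that $F$ identifies solutions of Maxwell's equations on $M$ with finite energy solutions on $N$ satisfying the soft-and-hard (SH) condition on $\Sigma$.

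The only proof I know is the original one, which adapts the methods of [3]. See [4] for a survey, [5] for the SH condition on approximate cylindrical cloaks, and [6] for a Helmholtz analogue on closed 3-manifolds. The proof in [1] treats the two implications by different methods.

* **From $M$ to $N$**, it bounds the entries of $DF$ and $DF^{-1}$ in adapted frames and estimates the singular values of $DF$ [1, (7)–(9)]. It then takes a limit of boundary integrals over shrinking tubes.
* **From $N$ to $M$**, it shows that the equations hold up to an $H^{-1}$ distribution supported on $\gamma$. It removes this distribution using the zero capacity of $\gamma$ and a density theorem for Sobolev spaces [7].

**The new proof** uses the inverse map $\Phi=F^{-1}$. This map is Lipschitz up to $\Sigma$ and collapses each circle of revolution on $\Sigma$ to a point. Hence, for every smooth 1-form $\varphi$ near $\gamma$,
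$$
(\Phi^*\varphi)(\partial_\theta)=0\quad\text{on }\Sigma ,
$$
which is the SH condition. Taking $\varphi$ to be a test form gives the implication from $N$ to $M$, and the test form need not vanish near $\gamma$. Taking $\varphi$ to be the field gives the converse.

This observation replaces the estimates, the limit over tubes and the capacity argument. The only added step is a mollification (Lemma 1), needed because $\Phi$ is Lipschitz rather than smooth. As in [1], we use the chain rule away from $\gamma$, Stokes' theorem and interior elliptic regularity. From [1] we take only the construction and the definitions.

## 2. The theorem

### Geometry

Let $(\theta,r,z)$ be cylindrical coordinates. In [1, §4.1], $N$ is the set of points at distance more than $1$ from the cylinder $\{r=2,\ -2\le z\le L+2\}$. Its boundary $\Sigma$ is a $C^{1,1}$ torus of revolution. Let $\tau$ be the signed distance to $\Sigma$, positive in $N$.

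To build $(M,g)$, remove from Euclidean space two balls that are centred on the $z$-axis and flattened near their poles. Glue in a handle, the product of the flattened sphere with an interval, carrying the product metric. The curve $\gamma$ consists of the axis segment between the balls and the line of north poles in the handle. The metric is piecewise smooth, locally bounded and locally uniformly positive.

We use only the following two properties of $\Phi=F^{-1}$.

**(G1)** The map $\Phi:N\to M\setminus\gamma$ is an orientation-preserving, locally bi-Lipschitz homeomorphism. It is the identity outside a bounded set.

**(G2)** For $0<a\le 1/8$, the $2a$-neighbourhood of $\gamma$ is a flat tube
$$
T=\{w\in\mathbb C:|w|<2a\}\times\mathbb R/\ell\mathbb Z,\qquad \gamma=\{w=0\},
$$
where $\ell$ is the length of $\gamma$. The map $\Phi$ takes the collar $C=\{0<\tau<a\}$ onto $T\setminus\gamma$ by
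$$
\Phi=(2\tau e^{i\theta},\,t). \tag{1}
$$
Here $t$ is an $\mathbb R/\ell\mathbb Z$-valued function that is Lipschitz, independent of $\theta$, and constant along normals to $\Sigma$.

Formula (1) restates the definition of $F$ near $\gamma$. Outside the handle, $F$ is the map $r\mapsto\frac14+\frac r2$ followed by a bi-Lipschitz map of the $(r,z)$ variables. The second map carries normal segments of the cylinder $r=\frac14$ isometrically to normal segments of $\Sigma$ [1, (2)]. In the handle, $F$ preserves $\theta$ and $z$ and sends a point at distance $\sigma$ from the north pole to radius $1-\frac\sigma2$, while $\Sigma$ is the cylinder $r=1$ there [1, (5), (6)]. In both parts $F$ preserves $\theta$, takes normals of $\gamma$ to normals of $\Sigma$, and halves the distance along them.

By (1), $D\Phi$ is bounded on $C$, and $\Phi$ extends continuously to $\overline N$.

### Solutions

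Fix $k\ne0$. The fields $E,H$ are 1-forms and the current $J$ is a 2-form. Forms that agree almost everywhere are identified. On $M$, the permittivity and permeability both equal the Hodge star $*$ of $g$. Maxwell's equations therefore say that $d\alpha=\beta$ for the two pairs
$$
(\alpha,\beta)=(E,\ ik\,{*H}),\qquad(\alpha,\beta)=(H,\ -ik\,{*E}+J). \tag{2}
$$

A tilde denotes pullback by $\Phi$. On $N$, the material parameters $\tilde\varepsilon=\tilde\mu=(\det\tilde g)^{1/2}\tilde g^{-1}$ represent the Hodge star of $\tilde g=\Phi^*g$. Hence
$$
\tilde D:=\tilde\varepsilon\tilde E=\Phi^*(*E),\qquad \tilde B:=\tilde\mu\tilde H=\Phi^*(*H).
$$

An *SH test form* is a 1-form $h$ with coefficients in $C_0^\infty(\overline N)$ such that $h(\partial_\theta)=0$ on $\Sigma$.

**Definition** [1, Definition 4.1]. The pair $(\tilde E,\tilde H)$ is a *finite energy SH solution* if the following hold.

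* **(a)** The Euclidean coefficients of $\tilde E,\tilde H,\tilde D,\tilde B$ are integrable on bounded subsets of $N$.
* **(b)** $\int_W\big(\tilde E\wedge\overline{\tilde D}+\tilde H\wedge\overline{\tilde B}\big)<\infty$ for every bounded measurable $W\subset N$.
* **(c)** For both pairs in (2) and every SH test form $h$,
$$
\int_N\big(dh\wedge\tilde\alpha-h\wedge\tilde\beta\big)=0. \tag{3}
$$

A *classical solution on $M$* is a pair $E,H\in L^2_{\rm loc}(M)$ that satisfies (2) in distributions on all of $M$ and is $C^\infty$ wherever $g$ is smooth, in particular near $\gamma$. For a smooth metric this is the usual notion. The glued metric of [1] fails to be smooth along some interfaces away from $T$, and there the distributional equations express the usual transmission conditions. This includes all the regularity proved in [1], where smoothness is established near $\gamma$.

**Theorem** [1, Theorem 4.2]. *Let $\tilde E,\tilde H$ be 1-forms with coefficients in $L^1_{\rm loc}(\overline N)$, and let $E=F^*\tilde E$, $H=F^*\tilde H$. Let $\tilde J$ and $J=F^*\tilde J$ be smooth 2-forms supported away from $\Sigma$ and $\gamma$. The following are equivalent.*

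*(i) $(\tilde E,\tilde H)$ is a finite energy SH solution on $N$.*

*(ii) $(E,H)$ extends to a classical solution on $M$.*

## 3. Proof

### Standard facts

**(A) Change of variables** [8, §3.3]. Let $\Psi:U\to V$ be an orientation-preserving, locally bi-Lipschitz homeomorphism. Then $\int_U\Psi^*\omega=\int_V\omega$ for every integrable or nonnegative 3-form $\omega$.

**(B) Chain rule** (see, for example, [9, §3]). For such a map and locally integrable $\alpha,\beta$, we have $d\alpha=\beta$ in distributions on $V$ if and only if $d\Psi^*\alpha=\Psi^*\beta$ in distributions on $U$. We use this only on the open sets $N$ and $M\setminus\gamma$. It gives no information at $\Sigma$ or $\gamma$.

**(C) Interior regularity.** A distributional solution of (2) is smooth wherever $g$ and $J$ are smooth. Indeed, for the Hodge Laplacian $\Delta={*d}{*d}-d{*d}{*}$, the equations give
$$
(\Delta-k^2)E=ik\,{*J}-(ik)^{-1}d{*dJ},\qquad H=(ik)^{-1}{*dE}.
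$$
Distributional solutions of an elliptic system with smooth coefficients and smooth right side are smooth [10, Ch. 5]. On the flat tube $T$ this is just Weyl's lemma for the Helmholtz equation.

### Two lemmas

**Lemma 1.** *Let $\varphi$ be a smooth, compactly supported 1-form on $T$. There are SH test forms $h_n$, supported in $C\cup\Sigma$, such that $h_n\to\Phi^*\varphi$ and $dh_n\to\Phi^*d\varphi$ boundedly and almost everywhere on $C$.*

If $\Phi$ were smooth up to $\Sigma$, we could take $h_n=\Phi^*\varphi$.

*Proof.* Extend $t$ to $\{|\tau|<\frac12\}$, keeping it constant along normals. It remains Lipschitz and independent of $\theta$. Let $\tau_n$ and $t_n$ be the convolutions of $(\tau-\frac1n)_+$ and $t$ with a standard radial mollifier supported in the ball of radius $\frac1n$. For $t$ we convolve a local real lift; the result modulo $\ell$ does not depend on the lift.

For large $n$, the functions $\tau_n,t_n$ are smooth on $\{|\tau|<a\}$. They are independent of $\theta$ because the mollifier is radial, and $0\le\tau_n\le\tau_+$ because $\tau$ is 1-Lipschitz. Hence
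$$
\Phi_n=(2\tau_ne^{i\theta},\,t_n)
$$
is a smooth map into $T$, and $\partial_\theta\Phi_n=(2i\tau_ne^{i\theta},0)$ vanishes on $\Sigma$.

Since $\tau$ and $t$ are Lipschitz, $\Phi_n\to\Phi$ uniformly on $C$, and $D\Phi_n\to D\Phi$ boundedly and almost everywhere on $C$ [8, §4.2]. Put $h_n=\Phi_n^*\varphi$. Then $dh_n=\Phi_n^*d\varphi$, so both convergence claims hold. On $\Sigma$ we have $h_n(\partial_\theta)=\varphi(\partial_\theta\Phi_n)=0$. For large $n$, the form $h_n$ vanishes near $\tau=a$, and we extend it by zero to the rest of $N$. ∎

**Lemma 2.** *If $h$ and $e$ are SH test forms, then $\int_N(dh\wedge e-h\wedge de)=0$.*

*Proof.* By Stokes' theorem the integral equals $\int_\Sigma h\wedge e$. Each tangent plane of $\Sigma$ contains the nonzero vector $\partial_\theta$, which both $h$ and $e$ annihilate. So $h\wedge e$ vanishes on that plane. ∎

Lemma 2 is the familiar fact that no power flows through an SH surface. The same cancellation underlies the boundary computation in [1].

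### Proof of the theorem

Shrink $a$ so that $J=0$ on $T$. Throughout, $(\alpha,\beta)$ is either pair in (2).

By (A), the integral in (b) equals $\int_{\Phi(W)}(|E|_g^2+|H|_g^2)\,dV_g$. Bounded subsets of $N$ correspond to subsets of $M\setminus\gamma$ with compact closure in $M$, and $\gamma$ has measure zero. Hence
$$
\text{(b)}\iff E,H\in L^2_{\rm loc}(M). \tag{4}
$$

**(i) ⇒ (ii).** By (4), $E,H\in L^2_{\rm loc}(M)$. By (c) and (B), $d\alpha=\beta$ on $M\setminus\gamma$.

Let $\varphi$ be any smooth, compactly supported 1-form on $T$, and insert the forms $h_n$ of Lemma 1 into (3). By (a), $\tilde\alpha$ and $\tilde\beta$ are integrable on $C$. Dominated convergence and (A) give
$$
0=\lim_{n\to\infty}\int_N\big(dh_n\wedge\tilde\alpha-h_n\wedge\tilde\beta\big)
=\int_C\Phi^*(d\varphi\wedge\alpha-\varphi\wedge\beta)
=\int_T(d\varphi\wedge\alpha-\varphi\wedge\beta). \tag{5}
$$
So $d\alpha=\beta$ also holds on $T$, and therefore on $M$. By (C), the solution is classical.

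**(ii) ⇒ (i).** Condition (b) follows from (4). The forms $E,H,{*E},{*H}$ are smooth on $T$ and $D\Phi$ is bounded on $C$, so their pullbacks are bounded near $\Sigma$. Elsewhere the pullbacks are locally integrable by (G1). This proves (a).

By a partition of unity, every SH test form is the sum of one compactly supported in $N$ and one compactly supported in $C\cup\Sigma$. For the first kind, (3) follows from (B).

Let $h$ be of the second kind. Since $\alpha$ is smooth on $T$, there is a smooth, compactly supported $\varphi$ on $T$ that equals $\alpha$ near $\Phi(\operatorname{supp}h)$. There we also have $d\varphi=\beta$. With $h_n$ from Lemma 1, dominated convergence and Lemma 2 give
$$
\int_N\big(dh\wedge\tilde\alpha-h\wedge\tilde\beta\big)
=\lim_{n\to\infty}\int_N\big(dh\wedge h_n-h\wedge dh_n\big)=0 .
$$
This proves (c). ∎

## 4. Finite energy near the boundary is automatic

The capacity argument of [1] uses finite energy to cross $\gamma$ and does not use the boundary condition. Identity (5) uses the boundary condition instead. This gives the following by-product.

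**Corollary.** *Assume only (a) and (c). Then $E,H$ extend smoothly across $\gamma$. Near $\Sigma$, the fields $\tilde E,\tilde H,\tilde D,\tilde B$ are bounded, the energy is finite, and $\tilde E(\partial_\theta)$ and $\tilde H(\partial_\theta)$ are $O(\tau)$.*

*Proof.* Let $\omega$ be a 2-form on $T$ with constant coefficients. By (A) and the boundedness of $D\Phi$,
$$
\int_T|\omega\wedge E|=\int_C|\Phi^*\omega\wedge\tilde E|\le \mathrm{const}\int_C|\tilde E|\,dx<\infty .
$$
So $E$ is integrable on $T$, and likewise $H$. Identity (5) therefore applies, and (C) shows that $E,H$ are smooth on $T$. The remaining claims follow from the boundedness of $D\Phi$ and from $\partial_\theta\Phi=(2i\tau e^{i\theta},0)$. ∎
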